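\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\Db}{\mathsf{D}^{\mathrm{b}}}
\newcommand{\Dsg}{\mathsf{D}_{\mathrm{sg}}}
\newcommand{\Dfd}{\mathsf{D}_{\mathrm{fd}}}
\newcommand{\Lotimes}{\otimes^{\mathrm{L}}}
\newcommand{\wt}{\widetilde}

\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\REnd}{REnd}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\rad}{rad}

\numberwithin{equation}{section}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}

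\theoremstyle{definition}
\newtheorem{Setup}[Lemma]{Setup}
\newtheorem{Remark}[Lemma]{Remark}

\begin{document}

\setlength{\parindent}{0pt}
\setlength{\parskip}{7pt}

\title{Cluster categories as singularity categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Many cluster categories are known to be singularity categories of finite dimensional algebras.

\medskip
\noindent
We determine exactly when this happens. Let $\sC$ be an algebraic triangulated category with finite dimensional Hom spaces, split idempotents, and a $d$-cluster tilting object $T$. Then $\sC$ is the singularity category of a finite dimensional algebra if and only if $\End T$ is a quotient of a finite dimensional algebra of finite global dimension.

\medskip
\noindent
The criterion holds for the higher cluster categories of all algebras of finite global dimension and for the cluster categories of all unpunctured surfaces. It fails for every non-rigid potential. The proof rests on a characterization of the DG algebras which are derived quotients of algebras of finite global dimension.
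\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

We compare two kinds of triangulated categories, and begin by recalling them. Throughout, $k$ is an algebraically closed field of any characteristic, and an \emph{algebra} is a finite dimensional $k$-algebra.

{\bf Singularity categories} measure how far an algebra $B$ is from having finite global dimension. They are the Verdier quotients
\[
  \Dsg(B)=\Db(B)/\per B .
\]
If $B$ is self-injective, then $\Dsg(B)$ is the stable module category.

{\bf Cluster categories} of quivers and their higher versions, the $u$-cluster categories, go back to \cite{BMRRT} and \cite{Keller}. They were generalized in \cite{Amiot} and \cite{Guo} to quivers with potential and to algebras of finite global dimension. What these categories have in common is a $d$-cluster tilting object, that is, an object $T$ with
\begin{align*}
  \add T &= \{\, X \mid \Hom(T,\Sigma^iX)=0 \text{ for } 0<i<d \,\} \\
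         &= \{\, X \mid \Hom(X,\Sigma^iT)=0 \text{ for } 0<i<d \,\}.
\end{align*}
For a $u$-cluster category we have $d=u+1$.

It has long been an aim to exhibit such categories as quotients of more familiar ones. In Dynkin types $A$ and $D$, J\o rgensen \cite{Jorgensen} obtained all $u$-cluster categories as quotients of $1$- and $2$-cluster categories. Holm and J\o rgensen \cite{HJ} identified many $u$-cluster categories of Dynkin type with stable module categories. Further families have been realized as singularity categories by constructions specific to each family, see \cite{ART}, \cite{BIRS}, \cite{GLS}, \cite{Hanihara}, and \cite{Pressland}.

If $B$ is allowed to be a DG algebra, then a realization always exists, by Tomonaga \cite{Tomonaga}. For ordinary algebras there are obstructions. Kalck, Klapproth, and Pavic \cite{KKP} showed that loops and $2$-cycles in the quiver of a cluster tilting object prevent a realization by a Gorenstein algebra.

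{\bf The present paper} gives a necessary and sufficient condition, valid for all $d\geq 1$ and without a Calabi-Yau hypothesis (Theorem \ref{thm:main}).

\begin{quote}
\emph{Let $\sC$ be an algebraic triangulated category with finite dimensional Hom spaces, split idempotents, and a $d$-cluster tilting object $T$. Then $\sC$ is triangulated equivalent to the singularity category of an algebra if and only if $\End_{\sC}(T)$ is a quotient of an algebra of finite global dimension.}
\end{quote}

So the answer depends only on the ordinary endomorphism algebra of $T$. The condition is often easy to check. It holds for the higher cluster categories of all algebras of finite global dimension (Corollary \ref{cor:higher}). Among quivers with potential it is preserved by mutation, restriction, and triangular extension, and it forces the potential to be rigid (Corollary \ref{cor:QP}). It holds for all unpunctured surfaces and fails for closed ones (Corollary \ref{cor:surfaces}). We do not claim that the realizing algebra can be chosen Gorenstein, see Remark \ref{rmk:open}.

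Behind this lies a theorem on DG algebras (Theorem \ref{thm:DG}).

\begin{quote}
\emph{A connective DG algebra $\Gamma$ of finite type is the derived quotient of an algebra of finite global dimension by an idempotent if and only if $H^0\Gamma$ is a quotient of an algebra of finite global dimension.}
\end{quote}

Such a presentation is a smooth categorical compactification of $\per\Gamma$ of a very concrete kind. For general DG algebras, smooth compactifications need not exist, by Efimov \cite{Efimov}. One consequence is that over algebras of finite global dimension, the no loops theorem is the only restriction on the Yoneda algebra of a simple module (Corollary \ref{cor:Yoneda}).

The method is to treat the generators of a DG algebra as cells. Section \ref{sec:attach} shows that a cell of negative degree can be attached to a derived quotient, at the price of enlarging the algebra. Section \ref{sec:remove} shows that the cells of degree $\leq -2$ can be removed. Section \ref{sec:DG} combines the two operations, and Section \ref{sec:cluster} deals with cluster categories.

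{\bf Background material.} Modules are right modules unless otherwise stated, modules over algebras are finite dimensional, and $D=\Hom_k(-,k)$. Paths are composed from left to right. We replace algebras by basic ones when convenient.

A DG algebra is \emph{connective} if it is concentrated in degrees $\leq 0$. Our DG algebras contain a subalgebra $R=ke_1\times\cdots\times ke_n$ with zero differential, and are called \emph{semifree} if they are tensor algebras over $R$ as graded algebras. The DG modules over $\Gamma$ with finite dimensional total cohomology form the category $\Dfd(\Gamma)$.

If $c\in e_i\Gamma e_j$ is a cycle of degree $-m\leq 0$, then $\Gamma\langle t\rangle$ denotes the result of freely adjoining an element $t=e_ite_j$ with $dt=c$. We say that a \emph{cell} of degree $-m-1$ has been attached. Up to quasi-isomorphism, $\Gamma\langle t\rangle$ depends only on the quasi-isomorphism type of $\Gamma$ and the class of $c$.

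A \emph{pair} $(A,e)$ consists of an algebra $A$ of finite global dimension and an idempotent $e$. An $A$-module $L$ is \emph{inner} if $Le=0$. Choose $R\subseteq A$ containing $e$, and a connective semifree resolution $\wt A\to A$. The \emph{derived quotient} of the pair is
\[
  Q(A,e)=\wt A/\wt Ae\wt A .
\]
Up to quasi-isomorphism it is independent of the choices. The following facts are well known, see \cite{BCL} and \cite{KY}.

\begin{Lemma}
\label{lem:quotient}
Let $(A,e)$ be a pair and put $Q=Q(A,e)$.
\begin{enumerate}
\item There is a distinguished triangle $Ae\Lotimes_{eAe}eA\to A\to Q\to{}$ of $A$-bimodules. Hence $H^0Q=A/AeA$ and each $H^iQ$ is finite dimensional.

\item The restriction $\sD(Q)\to\sD(A)$ is fully faithful, and its left adjoint induces an equivalence $\Db(A)/\thick(eA)\simeq\per Q$.

\item There is a triangulated equivalence $\per Q/\Dfd(Q)\simeq\Dsg(eAe)$.
\end{enumerate}
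\end{Lemma}

Part (1) is seen by cutting each path in $\wt Ae\wt A$ at its first and last visits to $e$. It implies (2), where no idempotent completion is needed because $K_0(\per Q)$ is generated by summands of $Q$. In (3), both sides are the quotient of $\Db(A)$ by the thick subcategory generated by $eA$ and the inner simple modules.

\section{Attaching cells}
\label{sec:attach}

The aim of this section is to prove that the class of derived quotients of pairs is closed under attaching cells of negative degree.

\begin{Setup}
\label{set:context}
Let $B$ be an algebra, $N$ a left module, $X$ a right module, and $\varphi\colon N\otimes_kX\to B$ a bimodule homomorphism. Form the algebra
\[
  B[N,X,\varphi]=
  \begin{pmatrix} B & N \\ X & k\oplus(X\otimes_BN) \end{pmatrix}.
\]
Here $n\cdot x=\varphi(n\otimes x)$ and $x\cdot n=x\otimes n$, and the remaining products are forced by associativity. The idempotent of the lower right corner is denoted by $w$, and $v=1-w$.
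\end{Setup}

For $N=0$ this is the one-point extension $B[X]$. Projective $B$-modules remain projective over it, and $X$ becomes the radical of the new projective module $wB[X]$.

\begin{Lemma}
\label{lem:context}
Let $(A,e)$ be a pair with derived quotient $Q$, and let $X$ be an $A$-module.
\begin{enumerate}
\item $(A[X],e+w)$ is a pair with derived quotient $Q$.

\item Let $x\colon X\to e_iA$ be a homomorphism, and put $G=A[Ae_i,X,\varphi]$ with $\varphi(a\otimes y)=ax(y)$. Then $(G,e+w)$ is a pair.

\item In (2), suppose that there is an isomorphism $\Sigma^me_jQ\cong X\Lotimes_AQ$ under which $x\Lotimes_AQ$ corresponds to a cycle $c\in e_iQe_j$ of degree $-m$. Then $Q(G,e+w)$ is quasi-isomorphic to $Q\langle t\rangle$ with $dt=c$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $G$ be either of the two algebras. As a left $A$-module $vG$ is projective, so $-\otimes_AvG$ is exact and preserves projectives. Thus $L\otimes_AvG$ has finite projective dimension for each $A$-module $L$. The submodule $X\otimes_AvG$ of $wG$ has a one-dimensional quotient $S_w$, which therefore has finite projective dimension too. For any $G$-module $V$, the kernel and cokernel of $Vv\otimes_AvG\to V$ are sums of copies of $S_w$. So $G$ has finite global dimension.

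Choose a semifree resolution $\wt X=U\otimes_R\wt A$ of $X$ over $\wt A$. Adjoining $U$ to $\wt A$, as a space of arrows starting at $w$, gives a semifree resolution of $A[X]$. These arrows disappear in the derived quotient. This proves (1) and (2).

For (3), lift $x$ to $\wt x\colon\wt X\to e_i\wt A$. Let $\wt G$ be obtained from $\wt A\times kw$ by freely adjoining $U$, an arrow $p=e_ipw$ of degree $0$, and a copy $\sigma U$ of $U$ which starts at $e_i$ and has degrees lowered by one. Extend $\sigma$ to $\wt X$ by right linearity, and put
\[
  d(\sigma u)=pu-\wt x(u)-\sigma(du).
\]
There is a morphism $\wt G\to G$ which sends $p$ to $e_i\in Ae_i$ and $\sigma U$ to $0$.

The corner $v\wt Gv$ is freely generated over $\wt A$ by the elements $\sigma u$ and $pu-\wt x(u)$. It is thus the tensor algebra of a contractible bimodule, so $\wt A\to v\wt Gv$ is a quasi-isomorphism. The other corners are
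\[
  v\wt Gw=v\wt Gv\cdot p,\qquad
  w\wt Gv=\wt X\otimes_{\wt A}v\wt Gv,\qquad
  w\wt Gw=k\oplus w\wt Gv\cdot p .
\]
Hence $\wt G\to G$ is a semifree resolution.

It follows that $Q(G,e+w)$ is generated over $Q$ by $\sigma\overline X$, where $\overline X=\wt X\otimes_{\wt A}Q$ and $d(\sigma u)=-\wt x(u)-\sigma(du)$. Let $\xi\in\overline Xe_j$ be a cycle which represents the isomorphism in (3). We may assume that $c=\wt x(\xi)$. Then $t\mapsto-\sigma\xi$ defines a morphism $Q\langle t\rangle\to Q(G,e+w)$. Filtering both sides by the number of new generators shows that it is a quasi-isomorphism.
\end{proof}

\begin{Proposition}
\label{pro:attach}
Let $Q$ be the derived quotient of a pair, and let $Q\langle t\rangle$ be obtained by attaching a cell of negative degree. Then $Q\langle t\rangle$ is quasi-isomorphic to the derived quotient of a pair.
\end{Proposition}

\begin{proof}
Write $Q=Q(A,e)$ and let $dt=c\in e_iQe_j$ have degree $-m$. We will produce the data of Lemma \ref{lem:context}(3). By Lemma \ref{lem:context}(1) we are free to make one-point extensions, adding the new idempotents to $e$.

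By Lemma \ref{lem:quotient}(1), the object $e_iQ$ of $\sD(A)$ is a complex
\[
  E\colon\quad \cdots\to E_2\xrightarrow{\partial}E_1\xrightarrow{\partial}E_0=e_iA
\]
with $E_s\in\add eA$ for $s\geq1$. The class of $c$ is given by a map $c_0\colon X_0=e_jA\to E_m$ with $\partial c_0=0$.

Suppose that $s<m$ and that $c_s\colon X_s\to E_{m-s}$ satisfies $\partial c_s=0$. Pass to the one-point extension by $X_s$, and let $F_s$ be the new projective module. Then $c_s$ and the inclusion $X_s\subseteq F_s$ give an exact sequence
\[
  0\to X_s\to E_{m-s}\oplus F_s\to X_{s+1}\to 0 .
\]
The map $(\partial,0)$ induces $c_{s+1}\colon X_{s+1}\to E_{m-s-1}$, and $\partial c_{s+1}=0$.

Put $X=X_m$ and $x=c_m$. The module $X$ has the projective resolution
\[
  Z\colon\quad e_jA\to E_m\oplus F_0\to\cdots\to E_1\oplus F_{m-1},
\]
and the projection $Z\to\Sigma^me_jA$ becomes invertible under $-\Lotimes_AQ$. With suitable signs, the projections onto the $E_s$ form a homotopy between the composites
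\[
  Z\xrightarrow{\;x\;}e_iA\to E
  \qquad\text{and}\qquad
  Z\to\Sigma^me_jA\xrightarrow{\pm c_0}E .
\]
By adjunction, $x\Lotimes_AQ$ corresponds to $\pm c$. So Lemma \ref{lem:context}(3) applies.
\end{proof}

\section{Removing cells}
\label{sec:remove}

Extensions of degree $n$ between inner simple modules correspond to cells of degree $1-n$ in the derived quotient. In this section we get rid of those with $n\geq3$, without changing $A/AeA$.

\begin{Setup}
For a pair $(A,e)$, let $i(A,e)$ be the largest injective dimension of an inner simple module. Let $j(A,e)$ be the largest $n$ such that $\Ext^n_A(S,S')\neq0$ for some inner simple modules $S$ and $S'$. Thus $j(A,e)\leq i(A,e)$.
\end{Setup}

We use silting mutation \cite{AI}. If $P\oplus P'$ is a silting object and $P\to P'_0$ is a minimal left $(\add P')$-approximation with cone $X$, then $X\oplus P'$ is again silting. It is called the \emph{left mutation} at $P$.

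\begin{Lemma}
\label{lem:mutation}
Let $(A,e)$ be a pair with $A$ basic, and let $P$ be a direct summand of $(1-e)A$.
\begin{enumerate}
\item There are a pair $(A',e')$ and an equivalence $\per Q(A',e')\simeq\per Q(A,e)$ which sends $Q(A',e')$ to the left mutation of $Q(A,e)$ at the image of $P$, up to multiplicities of summands.

\item If $P=(1-e)A$ and $i(A,e)\geq1$, then $A'/A'e'A'\cong A/AeA$ and
\[
  i(A',e')\leq\max\{\,i(A,e)-1,\ j(A,e)\,\}.
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
Replace $(A,e)$ by $(A[P],e+w)$. The new simple module has projective dimension at most one, so in the situation of (2) this changes neither $i$ nor $j$. Now $P$ embeds in a module in $\add eA$.

(1) Write $A=P\oplus P'$. The minimal left $(\add P')$-approximation of $P$ is injective, so its cone $X$ is a module. Hence $M=X\oplus P'$ is a tilting module of projective dimension at most one. Put $A'=\End_A(M)$ and let $e'$ be the projection onto $eA$.

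The equivalence $\Db(A')\simeq\Db(A)$ shows that $A'$ has finite global dimension. It sends $e'A'$ to $eA$, so it induces an equivalence $\per Q(A',e')\simeq\per Q(A,e)$ by Lemma \ref{lem:quotient}(2). Since $A\to H^0Q(A,e)$ is surjective, the approximation remains an approximation in $\per Q(A,e)$. This proves (1).

(2) Now $P'=eA$, so $X\cong\Sigma P$ in $\per Q(A,e)$. Taking endomorphism algebras gives $A'/A'e'A'\cong A/AeA$.

The inner simple $A'$-modules correspond to the objects $\Sigma S$ of $\Db(A)$, where $S$ is inner simple. An arbitrary $A'$-module corresponds to a complex $L$ with cohomology in degrees $-1$ and $0$ such that $\Hom_A(M,H^{-1}L)=0$. In particular $H^{-1}L$ is inner. The exact sequence
\[
  \Ext_A^{n+1}(H^0L,S)\to\Hom(L,\Sigma^{n+1}S)\to\Ext^n_A(H^{-1}L,S)
\]
gives the inequality.
\end{proof}

The next lemma is the main step. Its algebra $A'$ is a relative version of one of Green's algebras of finite global dimension with two simple modules, see \cite{Green} and \cite{Orlov}.

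\begin{Lemma}
\label{lem:detach}
Let $(A,e)$ be a pair with $A$ basic and $g=i(A,e)\geq3$. Then there is a pair $(A',e')$ with
\[
  A'/A'e'A'=A/AeA,\qquad i(A',e')\leq g,\qquad j(A',e')\leq g-1 .
\]
\end{Lemma}

\begin{proof}
\emph{The algebra.} Let $U_n=\Omega^n(DA)$ be the syzygies of the right module $DA$, and let
\begin{equation}
\label{equ:syzygy}
  0\to U_3\to P\to U_2\to0
\end{equation}
be given by the projective cover. Consider the bimodule
\[
  Z=\Hom_k(DA,U_2)=A\otimes_kU_2 .
\]
We have $\HH^2(A,Z)=\Ext^2_A(DA,U_2)$. Let $\theta$ be a Hochschild cocycle representing the canonical class, and let $B=A\oplus Z$ be the corresponding square zero extension.

Lift $P$ to a projective $B$-module $P_B$. Then $P_BZ=P\otimes_kU_2$. Regard $A$ as a left $B$-module, and let
\[
  \varphi\colon A\otimes_kP_B\to A\otimes_kU_2=Z\subseteq B
\]
be the natural surjection. The lower right corner of $B[A,P_B,\varphi]$ is $k\oplus P$. Since $Z$ annihilates the module $A$, the subspace $P$ of this corner has square zero, and it annihilates the upper right corner $A$ from the right. Its left action on $P_B$ is the natural map $P\otimes_kP_B\to P\otimes_kU_2=P_BZ$.

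Choose a vector space decomposition $P=U_3\oplus K$ in the lower right corner. By the above, the ideal generated by $K$ is $K\oplus(K\otimes_kU_2)$. The quotient by this ideal is
\[
  A'=\begin{pmatrix} B & A \\ \wt P & k\oplus Y \end{pmatrix},
\]
where $Y=P/K$ is a copy of the vector space $U_3$, and $\wt P=P_B/(K\otimes_kU_2)$ fits into an exact sequence
\[
  0\to Y\otimes_kU_2\to\wt P\to P\to0 .
\]
We have $A'/A'wA'=A$, so $A$-modules are $A'$-modules, and there is just one new simple module $S_w$. Put $e'=e+w$.

Let $W\subseteq wA'$ be the sum of $Y$ and the preimage of $U_3$ in $\wt P$. It is a submodule. Put $U=wA'/W$. There are exact sequences
\begin{gather}
  0\to U_2\to U\to S_w\to0, \label{equ:U}\\
  0\to A\otimes_kU\to vA'\to A\to0 . \label{equ:row}
\end{gather}
The second consists of $B$-$A'$-bimodules, and its first map is induced by multiplying the upper right corner of $A'$ with $wA'$.

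\emph{A resolution of $W$.} For an $A'$-module $V$, put $V^{\circ}=Vv/VZ$. Multiplication by $A\otimes_kU\subseteq vA'$ gives a map $V^{\circ}\otimes_kU\to V$. Call $V$ \emph{good} if the sequence
\[
  0\to V^{\circ}\otimes_kU\to V\to V^{\circ}\to0
\]
is exact. The modules in $\add vA'$ are good by \eqref{equ:row}. The module $W$ is good with $W^{\circ}=U_3$, because $U_3\to Y$ is bijective.

If $V$ is good, then a projective cover of $V^{\circ}$ lifts to a surjection onto $V$ from a module in $\add vA'$. By the snake lemma its kernel $V'$ is good, with $V'^{\circ}=\Omega(V^{\circ})$. Hence the minimal projective resolution of $U_3$ over $A$ lifts to a finite resolution of $W$ by modules in $\add vA'$.

Thus $U$ has finite projective dimension over $A'$. By \eqref{equ:row} the same is true for $A$, hence for every $A$-module, and by \eqref{equ:U} it is true for $S_w$. So $(A',e')$ is a pair. Moreover, for each $A$-module $L$,
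\begin{equation}
\label{equ:ExtU}
  \Ext^n_{A'}(U,L)=\Ext^{n-1}_A(U_3,L)\qquad\text{for } n\geq0 .
\end{equation}

\emph{Inflation is surjective.} Fix an inner simple module $S'$. By \eqref{equ:row} and \eqref{equ:ExtU},
\[
  \Ext^q_{A'}(A,S')=DA\otimes_k\Ext_A^{q-2}(U_3,S')\qquad\text{for } q\geq1 .
\]
This is an injective $A$-module. It is zero for $q\geq g$, since then $\Ext_A^{q-2}(U_3,S')=\Ext_A^{q+1}(DA,S')=0$. For an $A$-module $L$, consider the change of rings spectral sequence
\[
  E_2^{pq}=\Ext^p_A(L,\Ext^q_{A'}(A,S'))\Longrightarrow\Ext_{A'}^{p+q}(L,S').
\]
In total degree $n\geq g$ only $E_2^{n0}$ can be non-zero. So the inflation
\begin{equation}
\label{equ:inflation}
  \Ext^n_A(L,S')\to\Ext^n_{A'}(L,S')
\end{equation}
is surjective for $n\geq g$.

\emph{Inflation is zero.} Regard $A\otimes_kU$ as an $A'$-bimodule, with $A'$ acting on the left through $A$. By \eqref{equ:row} there is a vector space decomposition
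\[
  A'=A\oplus(A\otimes_kU)\oplus wA' .
\]
Let $s$ be the projection onto the middle summand, and write $\bar x$ for the image in $A$ of $x\in A'$. Then
\[
  xs(y)-s(xy)+s(x)y=-\theta(\bar x,\bar y).
\]
Indeed, for $x\in wA'$ all terms vanish. For $x\in A\otimes_kU$ we have $\bar x=0$ and $s(xy)=s(x)y$. For $x\in A$ the formula restates the multiplication of $A'$. Hence $\theta$ becomes zero in
\[
  \HH^2(A',A\otimes_kU)=\Ext^2_{A'}(DA,U).
\]

The canonical class $\kappa\in\Ext^3_A(DA,U_3)$ is the Yoneda product of $\theta$ with \eqref{equ:syzygy}. Over $A'$, the sequence \eqref{equ:syzygy} is the pullback along $U_2\to U$ of
\[
  0\to U_3\to wA'/YA'\to U\to0 .
\]
It follows that $\kappa$ inflates to zero in $\Ext^3_{A'}(DA,U_3)$.

Now let $L$ be an $A$-module and embed it in $(DA)^r$. Since $S'$ has injective dimension at most $g$, each element of $\Ext^g_A(L,S')$ extends to $(DA)^r$. Since $g\geq3$, each element of $\Ext^g_A(DA,S')$ is a Yoneda product with $\kappa$. So \eqref{equ:inflation} is zero for $n=g$, and its source is zero for $n>g$. We conclude that
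\begin{equation}
\label{equ:vanish}
  \Ext^n_{A'}(L,S')=0\qquad\text{for } n\geq g .
\end{equation}
In particular $j(A',e')\leq g-1$. Finally, \eqref{equ:U}, \eqref{equ:ExtU}, and \eqref{equ:vanish} give $\Ext^n_{A'}(S_w,S')=0$ for $n>g$. Hence $i(A',e')\leq g$.
\end{proof}

\begin{Proposition}
\label{pro:remove}
For each pair $(A_0,e_0)$ with $A_0$ basic, there is a pair $(A,e)$ with $A/AeA\cong A_0/A_0e_0A_0$ and $i(A,e)\leq2$.
\end{Proposition}

\begin{proof}
If $i=g\geq3$, then Lemma \ref{lem:detach} followed by Lemma \ref{lem:mutation}(2) gives a pair with the same quotient algebra and $i\leq g-1$. Now iterate.
\end{proof}

\section{Derived quotients}
\label{sec:DG}

We can now say which DG algebras are derived quotients of pairs.

\begin{Setup}
\label{set:Gamma}
Let $\Gamma$ be a connective DG algebra such that $\Lambda=H^0\Gamma$ is basic. Assume that $\Gamma$ is of \emph{finite type}. By this we mean that each $H^i\Gamma$ is finite dimensional and that the simple $\Lambda$-modules are perfect over $\Gamma$.
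\end{Setup}

Replacing $\Gamma$ by a quasi-isomorphic DG algebra, we may assume that it contains $R=\Lambda/\rad\Lambda$.

\begin{Theorem}
\label{thm:DG}
The DG algebra $\Gamma$ is quasi-isomorphic to the derived quotient of a pair if and only if $\Lambda$ is a quotient of an algebra of finite global dimension.
\end{Theorem}

\begin{proof}
The condition is necessary by Lemma \ref{lem:quotient}(1).

Conversely, let $A_0\to\Lambda$ be surjective, where $A_0$ is basic of finite global dimension. Lift the primitive idempotents of $R$ to orthogonal primitive idempotents of $A_0$, and let $e_0$ be the complement of their sum. Apply Proposition \ref{pro:remove} to get $(A,e)$, and put $Q=Q(A,e)$. This is a semifree DG algebra $T_R(V)$, and there is a surjection $H^0Q\to\Lambda$ whose kernel lies in the radical.

For simple $\Lambda$-modules $S$ and $S'$ we have
\[
  \HH^n(Q,\Hom_k(S,S'))=\Ext^n_Q(S,S')=\Ext^n_A(S,S'),
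\]
which is zero for $n\geq3$. Hence
\begin{equation}
\label{equ:HH}
  \HH^n(Q,H^i\Gamma)=0\qquad\text{for } n\geq3 \text{ and all } i .
\end{equation}

We first lift $Q\to\Lambda$ to a morphism $f\colon Q\to\Gamma$. There is no obstruction on the generators of degrees $0$ and $-1$. Suppose that $f$ has been defined on the generators of degree $\geq-m$, where $m\geq1$. Then $y\mapsto[f(dy)]$ is a map $V^{-m-1}\to H^{-m}\Gamma$. It is a cocycle of degree $m+2$ in the complex of $R$-bimodule maps $R\oplus\Sigma V\to H^{-m}\Gamma$, which computes $\HH^*(Q,H^{-m}\Gamma)$. Changing $f$ on $V^{-m}$ by cycles changes this cocycle by an arbitrary coboundary. By \eqref{equ:HH} we can make it zero, and then $f$ extends to $V^{-m-1}$. This constructs $f$.

We next attach finitely many cells to make $f$ a quasi-isomorphism, following the method of Wall \cite{Wall}. Let $\ell(f)$ be the total dimension of the cohomology of the cone of
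\[
  R\Lotimes_QR\to R\Lotimes_{\Gamma}R .
\]
It is finite, because $R$ is perfect over both $Q$ and $\Gamma$.

Suppose that $f$ is not a quasi-isomorphism, and let $-m$ be the top degree in which $\cone f$ has cohomology. Then $m\geq1$, since $H^0f$ is surjective. Factor $f$ as a free extension $Q\to Q\langle V'\rangle$ followed by a quasi-isomorphism, with $V'$ in degrees $\leq-m$. Give $V'$ the linear part of the differential. Then $\ell(f)=\dim H^*V'$. In degree $-m$, the complex $Q\langle V'\rangle/Q$ is the free $Q^0$-bimodule on $V'^{-m}$, so
\[
  H^{-m}V'\cong R\otimes_{H^0Q}H^{-m}(\cone f)\otimes_{H^0Q}R .
\]
This is non-zero by Nakayama's lemma.

Choose $t\in e_iV'^{-m}e_j$ with non-zero class. For degree reasons $dt\in Q$. The extension $f'\colon Q\langle t\rangle\to\Gamma$ of $f$ satisfies
\[
  \ell(f')=\dim H^*(V'/kt)=\ell(f)-1 .
\]
By Proposition \ref{pro:attach}, the DG algebra $Q\langle t\rangle$ is again quasi-isomorphic to the derived quotient of a pair. So we can repeat the step, and after finitely many repetitions we reach a quasi-isomorphism.
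\end{proof}

Over an algebra of finite global dimension, a simple module has no self-extensions in degree one, see \cite{Igusa} and \cite{Lenzing}. Nothing else restricts its finite dimensional Yoneda algebra.

\begin{Corollary}
\label{cor:Yoneda}
Let $E=k\oplus E^2\oplus E^3\oplus\cdots$ be a finite dimensional graded algebra. Then $E\cong\Ext^*_A(S,S)$ for a simple module $S$ over an algebra $A$ of finite global dimension.
\end{Corollary}

\begin{proof}
The cobar construction gives a connective DG algebra $\Gamma$ with $\Ext^*_{\Gamma}(k,k)\cong E$. It is free on finitely many generators, all of negative degree. So it has finite type and $H^0\Gamma=k$. Apply Theorem \ref{thm:DG} and Lemma \ref{lem:quotient}(2).
\end{proof}

\section{Cluster categories}
\label{sec:cluster}

This section proves the main theorem and then considers three families of examples.

\begin{Setup}
\label{set:C}
Let $\sC$ be a $k$-linear algebraic triangulated category with finite dimensional Hom spaces and split idempotents. Let $T$ be a basic $d$-cluster tilting object, where $d\geq1$, and put $\Lambda=\End_{\sC}(T)$.
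\end{Setup}

Recall from \cite[sec.\ 3]{IY} that
\begin{equation}
\label{equ:star}
  \sC=\add T*\Sigma\add T*\cdots*\Sigma^{d-1}\add T .
\end{equation}
Moreover, start with any object and replace it by the cone of its minimal left $(\add T)$-approximation. After $d-1$ such steps we get an object of $\add T$, and after $d$ steps we get zero.

The following result is due to Tomonaga \cite{Tomonaga}; compare also \cite{KY}. We include a short proof.

\begin{Proposition}
\label{pro:truncation}
Choose a DG enhancement of $\sC$. Then $\Gamma=\tau_{\leq0}\REnd(T)$ has finite type, and $\sC\simeq\per\Gamma/\Dfd(\Gamma)$ as triangulated categories.
\end{Proposition}

\begin{proof}
Induction along $\Gamma\to\REnd(T)$ gives a functor $F\colon\per\Gamma\to\sC$. The cone of $\Gamma\to\REnd(T)$ has cohomology in degrees $\geq d$. So for $Y$ in $\add\Gamma*\cdots*\Sigma^m\add\Gamma$,
\begin{equation}
\label{equ:unit}
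  \cone\big(Y\to\RHom(T,FY)\big)\ \text{ has cohomology in degrees }\geq d-m .
\end{equation}
Hence $F$ is fully faithful on $\sF=\add\Gamma*\cdots*\Sigma^{d-1}\add\Gamma$. By \eqref{equ:star} it gives an equivalence $\sF\simeq\sC$, with inverse $\tau_{\leq0}\RHom(T,-)$. Apply this to the shifts of an object $X$. It shows that $\tau_{\leq i}\RHom(T,X)$ is perfect for every $i$, and that $F\tau_{\leq i}\RHom(T,X)\to X$ is invertible.

Every $\Lambda$-module has the form $H^0Y$ with $Y$ in $\add\Gamma*\Sigma\add\Gamma$. By \eqref{equ:unit} we have $\tau_{\leq-1}Y\cong\tau_{\leq-1}\RHom(T,FY)$. So $H^0Y$ is perfect and is annihilated by $F$. Thus $\Gamma$ has finite type, and $F$ induces a functor $\per\Gamma/\Dfd(\Gamma)\to\sC$.

By \eqref{equ:unit}, every perfect $Y$ is isomorphic in the quotient to the object $\tau_{\leq0}\RHom(T,FY)$ of $\sF$. Hence the induced functor is full and dense and has zero kernel. A triangulated functor with these properties is an equivalence.
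\end{proof}

\begin{Theorem}
\label{thm:main}
The category $\sC$ is triangulated equivalent to the singularity category of an algebra if and only if $\Lambda$ is a quotient of an algebra of finite global dimension.
\end{Theorem}

\begin{proof}
Suppose that $\Lambda$ is such a quotient. By Theorem \ref{thm:DG}, the DG algebra $\Gamma$ of Proposition \ref{pro:truncation} is quasi-isomorphic to $Q(A,e)$ for some pair. Lemma \ref{lem:quotient}(3) gives
\[
  \sC\simeq\per\Gamma/\Dfd(\Gamma)\simeq\Dsg(eAe).
\]

Now suppose that $\sC=\Dsg(B)$, and use the standard DG enhancement of this category. Each object of $\Dsg(B)$ is a shift of a module, and each morphism between modules is represented by a homomorphism between sufficiently high syzygies \cite{KV}. As $\Lambda$ is finite dimensional, we may therefore replace $T$ by a shift and assume that $T$ is a module with $\End_B(T)\to\Lambda$ surjective.

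By Iyama's theorem \cite[thm.\ 1.1]{Iyama}, there is a $B$-module $N$ such that $A=\End_B(T\oplus N)$ has finite global dimension. The action of $A$ on $T\oplus N$ gives a morphism of DG algebras
\[
  f\colon Q(A,0)\to\tau_{\leq0}\REnd_{\sC}(T\oplus N).
\]
Attach cells of degree $-1$ to kill the kernel of $H^0f$. Then, for $m=1,\dots,d$ in turn, attach cells of degree $-m$ with zero differential to make $H^{-m}f$ surjective, and cells of degree $-m-1$ to make it injective. By Proposition \ref{pro:attach} we stay within the class of derived quotients of pairs. In particular all cohomology groups remain finite dimensional, so finitely many cells suffice.

The outcome is the derived quotient $Q$ of a pair, a decomposition $Q=X\oplus Y_0$ in $\per Q$, and a triangulated functor $F\colon\per Q\to\sC$ with $FX=T$. For an object $Y$, consider the maps
\[
  F_Y^i\colon\Hom(Y,\Sigma^iX)\to\Hom(FY,\Sigma^iT).
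\]
By construction, $F_X^i$ is bijective for $-d\leq i\leq0$. The map $F_{Y_0}^i$ is bijective for $-d\leq i<0$ and injective for $i=0$.

Define $Y_1,Y_2,\dots$ by distinguished triangles
\[
  Y_s\xrightarrow{a_s}X_s\to Y_{s+1}\to\Sigma Y_s ,
\]
where $a_s$ is a minimal left $(\add X)$-approximation. There are exact sequences
\begin{multline*}
  \Hom(X_s,\Sigma^{i-1}X)\to\Hom(Y_s,\Sigma^{i-1}X)\to\Hom(Y_{s+1},\Sigma^iX)\\
  \to\Hom(X_s,\Sigma^iX)\to\Hom(Y_s,\Sigma^iX).
\end{multline*}
Compare them with the corresponding sequences in $\sC$. The five lemma requires only injectivity at the last term. So induction on $s$ shows that
\[
  F^i_{Y_s}\ \text{ is bijective for } s\geq1 \text{ and } s-d\leq i\leq0 .
\]
In particular, $Fa_s$ is a minimal left $(\add T)$-approximation for $s=1,\dots,d$. It follows that $FY_{d+1}=0$.

The object $X\oplus Y_{d+1}$ is obtained from $Q$ by iterated left mutation. Discard repeated summands of $Y_{d+1}$. By Lemma \ref{lem:mutation}(1), the endomorphism algebra of $X\oplus Y_{d+1}$ then has the form $A'/A'e'A'$ for a pair $(A',e')$. The functor $F$ maps this algebra onto $\End_{\sC}(T\oplus0)=\Lambda$. So $\Lambda$ is a quotient of $A'$.
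\end{proof}

\begin{Corollary}
\label{cor:Lenzing}
If $\sC$ is the singularity category of an algebra, then every nilpotent element of $\Lambda$ is a sum of commutators.
\end{Corollary}

\begin{proof}
Algebras of finite global dimension have this property by Lenzing's theorem \cite{Lenzing}, and it passes to quotients.
\end{proof}

\subsection{Higher cluster categories}

Let $A$ be an algebra of global dimension less than $d$. Guo \cite{Guo} associates with it a $d$-Calabi-Yau category $\sC_d(A)$, the triangulated hull of the orbit category of $\Db(A)$ by $\tau^{-1}\Sigma^{d-1}$. It satisfies Setup \ref{set:C}, with $\Lambda$ the basic algebra of $A$. For a path algebra $A$ it is the $(d-1)$-cluster category. Theorem \ref{thm:main} immediately gives the following.

\begin{Corollary}
\label{cor:higher}
Each category $\sC_d(A)$ is the singularity category of an algebra. The same is true for any category as in Setup \ref{set:C} for which the quiver of $\Lambda$ has no oriented cycles.
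\end{Corollary}

On the other hand, for $d\geq3$ every algebra is the endomorphism algebra of a $d$-cluster tilting object in a $d$-Calabi-Yau generalized cluster category, by Ladkani \cite{Ladkani2}. Taking $k[x]/(x^2)$ and using Corollary \ref{cor:Lenzing}, we get such a category which is not the singularity category of any algebra.

\subsection{Quivers with potential}

A Jacobi-finite quiver with potential has a cluster category satisfying Setup \ref{set:C}, with $d=2$ and with $\Lambda$ the Jacobian algebra, see \cite{Amiot} and \cite{KellerYang}. Call the quiver with potential \emph{realizable} if its cluster category is the singularity category of an algebra.

A \emph{triangular extension} of two quivers with potential is obtained from their disjoint union by adding finitely many arrows from the first quiver to the second, keeping the sum of the potentials.

\begin{Corollary}
\label{cor:QP}
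\mbox{}
\begin{enumerate}
\item The class of realizable quivers with potential is closed under mutation, restriction to full subquivers, and triangular extension.

\item Every realizable quiver with potential is rigid.
\end{enumerate}
\end{Corollary}

\begin{proof}
(1) Mutation does not change the cluster category \cite{KellerYang}. Restriction replaces the Jacobian algebra by a quotient, so it preserves the criterion of Theorem \ref{thm:main}.

The Jacobian algebra of a triangular extension is a triangular matrix algebra. Its diagonal entries are the two given Jacobian algebras $\Lambda_1$ and $\Lambda_2$, and its off-diagonal entry is a finite dimensional bimodule $M$. Let $A_i\to\Lambda_i$ be surjections from algebras of finite global dimension. Then
\[
  \begin{pmatrix}A_1&M\\0&A_2\end{pmatrix}
  \to
  \begin{pmatrix}\Lambda_1&M\\0&\Lambda_2\end{pmatrix}
\]
is also a surjection from an algebra of finite global dimension.

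(2) By definition \cite{DWZ}, rigidity means that $\Lambda/[\Lambda,\Lambda]$ is spanned by the vertices. This holds by Corollary \ref{cor:Lenzing}.
\end{proof}

In particular, all quivers with potential built from a single vertex by mutations and triangular extensions are realizable. Their quivers form the class $\mathcal{P}$ of Kontsevich and Soibelman \cite[sec.\ 8.4]{KS}.

\subsection{Surfaces}

Labardini-Fragoso \cite{Labardini} associates a quiver with potential to each triangulation of a marked surface.

\begin{Corollary}
\label{cor:surfaces}
The cluster category of an unpunctured marked surface is the singularity category of an algebra. The cluster category of a closed punctured surface, with a Jacobi-finite potential as in \cite{Ladkani1}, is not.
\end{Corollary}

\begin{proof}
In the closed case the potential is not rigid, by \cite{Ladkani1}.

In the unpunctured case, $\Lambda$ is a gentle algebra without loops \cite{ABCP}. So its relations are paths of length two. Since $\Lambda$ is finite dimensional, there is no cyclic sequence of arrows in which all consecutive products are non-zero. Hence the arrows can be totally ordered so that $ab\neq0$ implies $a<b$.

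Let $A_0$ have the same quiver, with the relations $ab=0$ whenever $a>b$. It surjects onto $\Lambda$. It is finite dimensional, because its non-zero paths are strictly increasing. For $n\geq1$, the $n$th terms in the minimal resolutions of its simple modules are indexed by the strictly decreasing paths of length $n$, see \cite{GHZ}. So $A_0$ has finite global dimension, and Theorem \ref{thm:main} applies.
\end{proof}

\begin{Remark}
\label{rmk:open}
Two questions are left open. First, our construction gives no control over whether the algebra $eAe$ is Gorenstein. By Theorem \ref{thm:main} the condition on $\Lambda$ is necessary for a Gorenstein realization, but we do not know if it is sufficient.

Secondly, we do not know if every algebra whose nilpotent elements are sums of commutators is a quotient of an algebra of finite global dimension. If so, then a Jacobi-finite quiver with potential would be realizable precisely when it is rigid.
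\end{Remark}

\begin{thebibliography}{99}

\bibitem{AI} T. Aihara and O. Iyama, \emph{Silting mutation in triangulated categories}, J. London Math. Soc. (2) {\bf 85} (2012).

\bibitem{Amiot} C. Amiot, \emph{Cluster categories for algebras of global dimension 2 and quivers with potential}, Ann. Inst. Fourier {\bf 59} (2009).

\bibitem{ART} C. Amiot, I. Reiten, and G. Todorov, \emph{The ubiquity of generalized cluster categories}, Adv. Math. {\bf 226} (2011).

\bibitem{ABCP} I. Assem, T. Br\"ustle, G. Charbonneau-Jodoin, and P.-G. Plamondon, \emph{Gentle algebras arising from surface triangulations}, Algebra Number Theory {\bf 4} (2010).

\bibitem{BCL} C. Braun, J. Chuang, and A. Lazarev, \emph{Derived localisation of algebras and modules}, Adv. Math. {\bf 328} (2018).

\bibitem{BIRS} A. B. Buan, O. Iyama, I. Reiten, and J. Scott, \emph{Cluster structures for 2-Calabi-Yau categories and unipotent groups}, Compos. Math. {\bf 145} (2009).

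\bibitem{BMRRT} A. B. Buan, R. Marsh, M. Reineke, I. Reiten, and G. Todorov, \emph{Tilting theory and cluster combinatorics}, Adv. Math. {\bf 204} (2006).

\bibitem{DWZ} H. Derksen, J. Weyman, and A. Zelevinsky, \emph{Quivers with potentials and their representations I: Mutations}, Selecta Math. {\bf 14} (2008).

\bibitem{Efimov} A. I. Efimov, \emph{Categorical smooth compactifications and generalized Hodge-to-de Rham degeneration}, Invent. Math. {\bf 222} (2020).

\bibitem{GLS} C. Gei\ss, B. Leclerc, and J. Schr\"oer, \emph{Kac-Moody groups and cluster algebras}, Adv. Math. {\bf 228} (2011).

\bibitem{Green} E. L. Green, \emph{Remarks on projective resolutions}, in ``Representation theory II'', Lecture Notes in Math. {\bf 832}, Springer, 1980.

\bibitem{GHZ} E. L. Green, D. Happel, and D. Zacharia, \emph{Projective resolutions over Artin algebras with zero relations}, Illinois J. Math. {\bf 29} (1985).

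\bibitem{Guo} L. Guo, \emph{Cluster tilting objects in generalized higher cluster categories}, J. Pure Appl. Algebra {\bf 215} (2011).

\bibitem{Hanihara} N. Hanihara, \emph{Cluster categories of formal DG algebras and singularity categories}, Forum Math. Sigma {\bf 10} (2022).

\bibitem{HJ} T. Holm and P. J\o rgensen, \emph{Realizing higher cluster categories of Dynkin type as stable module categories}, Q. J. Math. {\bf 64} (2013).

\bibitem{Igusa} K. Igusa, \emph{Notes on the no loops conjecture}, J. Pure Appl. Algebra {\bf 69} (1990).

\bibitem{Iyama} O. Iyama, \emph{Finiteness of representation dimension}, Proc. Amer. Math. Soc. {\bf 131} (2003).

\bibitem{IY} O. Iyama and Y. Yoshino, \emph{Mutation in triangulated categories and rigid Cohen-Macaulay modules}, Invent. Math. {\bf 172} (2008).

\bibitem{Jorgensen} P. J\o rgensen, \emph{Quotients of cluster categories}, Proc. Roy. Soc. Edinburgh Sect. A {\bf 140} (2010).

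\bibitem{KKP} M. Kalck, C. Klapproth, and N. Pavic, \emph{Obstructions to semiorthogonal decompositions for singular projective varieties II: Representation theory}, preprint, 2024.

\bibitem{KY} M. Kalck and D. Yang, \emph{Relative singularity categories I: Auslander resolutions}, Adv. Math. {\bf 301} (2016); \emph{II: DG models}, arXiv:1803.08192.

\bibitem{Keller} B. Keller, \emph{On triangulated orbit categories}, Doc. Math. {\bf 10} (2005).

\bibitem{KV} B. Keller and D. Vossieck, \emph{Sous les cat\'egories d\'eriv\'ees}, C. R. Acad. Sci. Paris S\'er. I Math. {\bf 305} (1987).

\bibitem{KellerYang} B. Keller and D. Yang, \emph{Derived equivalences from mutations of quivers with potential}, Adv. Math. {\bf 226} (2011).

\bibitem{KS} M. Kontsevich and Y. Soibelman, \emph{Stability structures, motivic Donaldson-Thomas invariants and cluster transformations}, arXiv:0811.2435.

\bibitem{Labardini} D. Labardini-Fragoso, \emph{Quivers with potentials associated to triangulated surfaces}, Proc. London Math. Soc. (3) {\bf 98} (2009).

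\bibitem{Ladkani1} S. Ladkani, \emph{On Jacobian algebras from closed surfaces}, arXiv:1207.3778.

\bibitem{Ladkani2} S. Ladkani, \emph{Finite-dimensional algebras are $(m>2)$-Calabi-Yau-tilted}, arXiv:1603.09709.

\bibitem{Lenzing} H. Lenzing, \emph{Nilpotente Elemente in Ringen von endlicher globaler Dimension}, Math. Z. {\bf 108} (1969).

\bibitem{Orlov} D. Orlov, \emph{Smooth DG algebras and twisted tensor product}, Russian Math. Surveys {\bf 78} (2023).

\bibitem{Pressland} M. Pressland, \emph{A categorification of acyclic principal coefficient cluster algebras}, Nagoya Math. J. {\bf 252} (2023).

\bibitem{Tomonaga} R. Tomonaga, \emph{Auslander correspondence for higher stable dg categories and cluster Morita theory}, arXiv:2608.30740.

\bibitem{Wall} C. T. C. Wall, \emph{Finiteness conditions for CW-complexes}, Ann. of Math. (2) {\bf 81} (1965).

\end{thebibliography}

\end{document}
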